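# Cooling of inelastic spheres with Coulomb friction: Survival of rotational energy and failure of Haff's law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fate of translational and rotational energy in a freely cooling gas of rough spheres whose tangential impulse is limited by Coulomb's law. We use the homogeneous Boltzmann–Enskog equation and make no ansatz for the distribution. Let $\epsilon$ be the normal restitution and $\mu$ the friction coefficient. For $\mu^2<(3-\epsilon)/(1+\epsilon)$, which includes all $\mu\le1$, we prove that the rotational temperature of an initially Gaussian gas tends to a positive constant. The translational temperature tends to zero, and it obeys Haff's $t^{-2}$ law if and only if $\mu^2<(1-\epsilon)/(1+\epsilon)$. Thus the state with a fixed temperature ratio, predicted by the Gaussian approximation for strong friction, is not reached anywhere in this range.

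---

Free cooling is the reference problem of granular kinetic theory. The temperature of smooth spheres follows Haff's law $t^{-2}$ [1], which has been proved from the Boltzmann equation [2]. For rough spheres with constant coefficients of restitution, Huthmann and Zippelius [3] assumed a Gaussian distribution with two temperatures. They found that both decay like $t^{-2}$, with a ratio that tends to the constant of Ref. [4]. Later work added simulations [5], correlations of spin and velocity [6], and cumulants and tails [7].

Constant tangential restitution allows the tangential impulse to exceed the normal one by any factor, whereas real grains slide [8,9]. Ref. [3] therefore proposed including Coulomb friction. Herbst, Huthmann and Zippelius [10] did so, again in the Gaussian approximation. For small $\epsilon$ and $\mu$ they found that the rotational energy tends to a constant while the translational energy follows Haff's law. For $\epsilon$ near one and larger $\mu$ they recovered the fixed ratio of Ref. [3].

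Here we treat this problem without any closure. We confirm the first regime and show that the second is absent over a range of friction that includes all $\mu\le1$. The reason is that a sliding collision changes the spin by an amount proportional to the relative velocity, however large the spin is. If the gas cools fast enough, these changes are summable, and the fastest rotors never stop. They become a separate population, which a single Gaussian cannot describe. Under Haff's law every particle would eventually join this population, and for strong friction it would then heat the translational motion. So Haff's law fails as well.

The spheres have diameter $a$, mass $M$ and moment of inertia $I=kMa^2/4$. The state of a sphere is $z=(v,w)$ with $w=(a\sqrt k/2)\,\omega$, so that its energy is $M|z|^2/2$. For a collision of $z$ with $z_*$ along the unit normal $n$, put

$$u=v-v_*,\quad u_n=u\cdot n>0,\quad u_t=u-u_nn,\quad b=-\frac{n\times w}{\sqrt k},\quad b_*=-\frac{n\times w_*}{\sqrt k}.$$

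The slip velocity at contact is $U=u_t+b+b_*$. In Walton's model [8] the impulse per unit mass is

$$J=\eta u_nn+j,\qquad j=U\min\Big\{\eta_t,\frac{\mu\eta u_n}{|U|}\Big\},\qquad \eta=\frac{1+\epsilon}2,\quad \eta_t=\frac{k(1+\beta)}{2(1+k)}, \tag{1}$$

and the outgoing states are

$$v'=v-J,\quad v_*'=v_*+J,\quad w'=w-\frac{n\times j}{\sqrt k},\quad w_*'=w_*-\frac{n\times j}{\sqrt k}. \tag{2}$$

We take $0\le\epsilon<1$, $|\beta|<1$ and $k>0$. The rule of Ref. [3] is the case $\mu=\infty$. For finite $\mu$ we have $|J|\le C|u|$ whatever the spins. Positive constants $c,C$ may change from line to line. They depend only on $\epsilon,\beta,\mu,k$ unless stated otherwise.

We choose the unit of time so that $a^2n_0g(a)=1$, with $n_0$ the density and $g(a)$ the pair correlation at contact. Averages over the one-particle distribution $f_t$ then obey

$$\frac{d}{dt}\langle\psi\rangle=\frac\pi2\iint f_t(dz)f_t(dz_*)\,|u|\;\overline{\Delta\psi},\qquad \Delta\psi=\psi(z')+\psi(z_*')-\psi(z)-\psi(z_*). \tag{3}$$

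The bar is the average over $n$ with weight $(u\cdot n)_+/(\pi|u|)$, so that $\overline{u_n^2}=|u|^2/2$. We write

$$T=\langle|v|^2\rangle=3T_{\rm tr}/M,\qquad E=\langle|z|^2\rangle=3(T_{\rm tr}+T_{\rm rot})/M .$$

The initial distribution is assumed to have finite fourth moments and $T(0)>0$. The usual construction for hard spheres [11] then gives a unique global solution, with fourth moments bounded on finite time intervals. It needs only that the collision rate grows linearly and that collisions do not increase the energy, which is Eq. (6) below.

We also assume isotropy, meaning invariance under rotations and under $(v,w)\to(-v,w)$. The dynamics preserves both symmetries. Since $-z$ is a rotated copy of $z$, they imply invariance under $(v,w)\to(v,-w)$. Hence the bar in (3) may be replaced by $[\![\,\cdot\,]\!]$, the average over $n$ and over the four sign choices $\pm w,\pm w_*$.

Finally, we assume that the initial spins are unbounded: for some $V$ and every $R$,

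$$f_0\{|v|\le V,\ |w|>R\}>0. \tag{4}$$

Every Gaussian with two positive temperatures satisfies all these assumptions. Define

$$\mu_1^2=\frac{1-\eta}{\eta}=\frac{1-\epsilon}{1+\epsilon},\qquad \mu_2^2=\frac{2-\eta}{\eta}=\frac{3-\epsilon}{1+\epsilon},$$

so that $\mu_1\le1<\mu_2$. We prove the following statements.

**(A)** *If $0<\mu<\mu_2$, then $\int_0^\infty T\,dt\le C\sqrt{E(0)}$. Moreover $T_{\rm tr}\to0$, while $T_{\rm rot}$ tends to a strictly positive limit. In particular $T_{\rm rot}/T_{\rm tr}\to\infty$.*

**(B)** *If $0<\mu<\mu_1$, then $t^2T_{\rm tr}$ stays between two positive constants for $t\ge1$. Almost every particle has a nonzero limiting spin.*

**(C)** *If $\mu_1\le\mu<\mu_2$, then $\liminf t^2T_{\rm tr}>0$ and $\limsup t^2T_{\rm tr}=\infty$.*

We begin with estimates for a single collision. Equations (1) and (2) give

$$\Delta|v|^2=-2\eta(1-\eta)u_n^2-2u_t\cdot j+2|j|^2,\qquad |w'|^2-|w|^2=-2b\cdot j+|j|^2/k . \tag{5}$$

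Since $|j|^2\le\eta_t\,U\cdot j$, it follows that

$$\Delta|z|^2\le-\tfrac12(1-\epsilon^2)u_n^2-(1-\beta)\,U\cdot j . \tag{6}$$

At fixed $u_n$, the map $U\mapsto j$ is the gradient of an even convex function on the tangent plane. For any tangent vectors $y,r$ we therefore have

$$y\cdot[j(y+r)+j(y-r)]=y\cdot[j(r+y)-j(r-y)]\ge0 .$$

Taking $y=u_t$, $b$ and $b_*$ in turn gives

$$[\![u_t\cdot j]\!]\ge0,\qquad[\![b\cdot j]\!]\ge0,\qquad[\![b_*\cdot j]\!]\ge0 . \tag{7}$$

For the first inequality the sign average is not needed. Indeed, reflecting $n$ in a plane containing $u$ and $w+w_*$ has the same effect on $u_t\cdot j$ as reversing both spins. Thus $\overline{u_t\cdot j}\ge0$ for every pair.

Let $m=\max(|w|,|w_*|)$. For at least one choice of signs, $|U|\ge\max(|b|,|b_*|)$. On a set of normals whose weight is bounded below, we have both $u_n\ge|u|/2$ and $\max(|b|,|b_*|)\ge cm$. Hence

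$$[\![U\cdot j]\!]\ge c\min(m^2,m|u|),\qquad [\![\Delta|z|^2]\!]\le-c|u|(|u|+m). \tag{8}$$

Combining $\overline{u_t\cdot j}\ge0$ with $|j|\le\mu\eta u_n$, we also find

$$\overline{\Delta|v|^2}\le\eta^2(\mu^2-\mu_1^2)|u|^2, \tag{9}$$

$$\overline{|u-J|^2}\le(1-c_0)|u|^2,\qquad c_0=\tfrac12\eta^2(\mu_2^2-\mu^2). \tag{10}$$

These inequalities explain the two thresholds. Below $\mu_1$ a colliding pair loses translational energy on average. Below $\mu_2$ a sphere that hits a resting partner slows down on average, however fast it spins.

Two bounds on $T$ follow at once. Momentum conservation gives $\Delta|v|\ge-2\min(|v|,|v_*|)$. Since $|u|\min(|v|,|v_*|)\le2|v||v_*|$, Eq. (3) yields $d\langle|v|\rangle/dt\ge-2\pi\langle|v|\rangle^2$. For every $\mu$, therefore,

$$\sqrt{T(t)}\ge\langle|v|\rangle_t\ge\big(\langle|v|\rangle_0^{-1}+2\pi t\big)^{-1}. \tag{11}$$

For $\mu<\mu_1$, Eq. (9) and Jensen's inequality give $\dot T\le-cT^{3/2}$, so $T\le C/t^2$. This proves the bounds in (B) and the lower bound in (C).

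Above $\mu_1$ the translational energy need not decrease. To prove that it is still integrable in time, we construct a decreasing functional which has the dimension of a velocity. From now on $\mu<\mu_2$. For a large constant $A$, set

$$h(w)=|w|^2-(|w|-1)_+^2,\qquad \psi(z)=\min\{|z|^2,\;A|v|^2+h(w)\}. \tag{12}$$

Thus $\psi$ is the energy when $|w|\le1$. For a fast rotor it counts the spin only linearly and gives extra weight to translation. Put also $q(z)=|v|^2+\min(|w|,1)^2$. We claim that $A$ and $\theta\in(0,1)$ can be chosen so that, for every isotropic distribution,

$$\frac{\theta}{2A}\le\langle q\rangle\le\theta\quad\Longrightarrow\quad\frac d{dt}\langle\psi\rangle\le-cT . \tag{13}$$

We use small numbers $\delta'<\delta$ and fix the constants in the order $A,\delta,\delta',\theta$. The gradient of $h$ is $2\kappa w$ with $\kappa=\min(1,1/|w|)$, and it has Lipschitz constant 2. Therefore

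$$h(w')-h(w)\le-2\kappa\,b\cdot j+|j|^2/k . \tag{14}$$

Label each pair so that $|v_*|\le|v|$. There are three cases.

(a) *A fast particle meets a small partner:* $|v|>\delta$ and $|z_*|\le\delta'$. Here $\psi(z_*)=|z_*|^2$, and we bound $\psi(z_*')$ by $|z_*'|^2$. We bound $\psi(z')$ by whichever expression in (12) is minimal at $z$. If it is the first, Eq. (8) gives $[\![\Delta\psi]\!]\le-c|u|^2$. If it is the second, we use

$$|v'|^2-|v|^2=|u-J|^2-|u|^2-2v_*\cdot J$$

together with (7), (10) and (14). This gives

$$[\![\Delta\psi]\!]\le-c_0A|u|^2+C|u|^2+CA\delta'|u|,$$

with $C$ independent of $A$. For $A$ large and $\delta'/\delta$ small, both alternatives give $[\![\Delta\psi]\!]\le-c|v|^2$.

(b) *Both particles are slow:* $|v|\le\delta$. If $m\le1/2$ and $\delta$ is small, $\psi$ equals $|z|^2$ before and after the collision, and (8) applies. If $m>1/2$, write

$$\psi=|v|^2+h(w)+X,\qquad X=\min\{(|w|-1)_+^2,\,(A-1)|v|^2\}.$$

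By (5), (7), (8) and (14), the mean change of the first two terms is at most

$$C|u|^2-2\min(1,1/m)\,[\![U\cdot j]\!]\le C|u|^2-c|u| .$$

The function $\sqrt X$ has Lipschitz constant at most $\sqrt A$, and it is at most $C\sqrt A\,\delta$ before and after the collision. So $|\Delta X|\le CA\delta|u|$. For small $\delta$ we obtain, for all $m$,

$$[\![\Delta\psi]\!]\le-c|u|\,\big(|u|+\min(m,1)\big).$$

(c) *The remaining pairs:* $|v|>\delta$ and $|z_*|>\delta'$. Since $|\nabla\psi|\le CA(1+|v|)$, we have $|\Delta\psi|\le CA|v|^2/\delta$. Such partners have probability at most $\langle q\rangle/\delta'^2\le\theta/\delta'^2$. For small $\theta$ their contribution is absorbed by case (a).

To add up the three cases, split $T=T_s+T_f$ into the contributions of $|v|\le\delta$ and $|v|>\delta$. Put $\Omega=\langle\min(|w|,1)1_{|v|\le\delta}\rangle$. Averaging over $\pm v_*$ bounds $|u|^2$ and $|u|^3$ from below by $|v|^2$ and $|v|^3$. At least half of the particles are slow, and $T_s\le1$. Hence

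$$\frac d{dt}\langle\psi\rangle\le-c\big(T_s^{3/2}+T_s\Omega+\delta T_f\big)\le-c\big(T_s(T_s+\Omega)+\delta T_f\big).$$

Now $T\le\langle q\rangle\le T_s+\Omega+2T_f/\delta^2$. So either $T_s+\Omega\ge\theta/(4A)$ or $T_f\ge\delta^2T/4$. In both cases (13) follows.

The condition in (13) can always be met by a choice of the unit of velocity. Define

$$F(t)=\min_{L>0}\ \big[\theta L+L\langle\psi(z/L)\rangle_t\big]. \tag{15}$$

The bracket lies between $\theta L+T/L$ and $\theta L+E/L$. By (6) and (11), the minimum is attained in a compact range of $L$ on each finite time interval, and $F$ is locally Lipschitz.

On the two branches of (12), $z\cdot\nabla\psi-\psi$ equals $|z|^2$ and $A|v|^2+1$ respectively. On each branch it lies between $q$ and $2Aq$. The one-sided derivatives in $L$ at a minimiser therefore give $\theta/(2A)\le\langle q(z/L)\rangle\le\theta$.

The collision rule is homogeneous of degree one, so we may apply (13) to the distribution of $z/L$. The powers of $L$ cancel and leave $\dot F\le-cT$ almost everywhere. Since $0\le F\le2\sqrt{\theta E}$,

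$$\int_0^\infty T\,dt\le C\sqrt{E(0)} . \tag{16}$$

Furthermore, $|\dot T|\le C\iint f_tf_t\,|u|^3$, which is integrable in time by (8). Hence $T$ converges, and by (16) its limit is zero. As $E$ decreases, $T_{\rm rot}$ converges too.

To see that its limit is positive, we follow a tagged particle. It collides at rate $(u\cdot n)_+\,dn\,f_t(dz_*)$ and jumps according to (2). By (10),

$$\overline{|v'|}\le\sqrt{1-c_0}\,|u|+|v_*|,\qquad |v|\ge|u|-|v_*| .$$

Its speed therefore has a drift of at most $-c\int|u|^2f_t(dz_*)+CT$. We integrate this bound up to the $N$th collision and let $N\to\infty$. Given the state $z_t$, this bounds the expected time integral of $\int|u|^2f_s(dz_*)$ over $s>t$ by $C(|v_t|+\int_t^\infty T)$.

In particular there are finitely many collisions in finite time. A tagged particle started from $f_0$ thus has law $f_t$, because both solve the same non-explosive linear equation. Since $|w'-w|\le C|u|$, we also obtain

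$$\mathbb E\Big[\sum_{\text{collisions after }t}|w'-w|\ \Big|\ z_t\Big]\le C_1\Big(|v_t|+\int_t^\infty T\,ds\Big). \tag{17}$$

So the spin converges almost surely to a limit $w_\infty$. Markov's inequality gives a criterion for its survival:

$$|w_t|\ge2C_1\Big(|v_t|+\int_t^\infty T\,ds\Big)\quad\Longrightarrow\quad \mathbb P(w_\infty\ne0\mid z_t)\ge\tfrac12 . \tag{18}$$

By (4) and (16), the criterion holds at $t=0$ with positive probability. Thus $\alpha=\mathbb P(w_\infty\neq0)>0$. Fatou's lemma gives $\lim\langle|w|^2\rangle_t\ge\mathbb E|w_\infty|^2>0$, which completes the proof of (A).

We next show that Haff's law forces every particle to keep spinning:

$$T(t)\le C_*/t^2\ \text{ for all }t\ge1\quad\Longrightarrow\quad \alpha=1 . \tag{19}$$

From here on, constants may also depend on the solution and on $C_*$. Assume the bound in (19). Then two kinds of partner are available at all large times $s$, each with probability bounded below:

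- *Moving partners*, with $c/s\le|v_*|\le C/s$. They exist by (11) and the Paley–Zygmund and Chebyshev inequalities.
- *Rotors*, with $|v_*|\le C/s$ and $|w_*|\ge\rho$ for a fixed $\rho>0$. They exist because $\alpha>0$.

We claim that for every $R$ there is $p(R)>0$ such that, for all large $t$,

$$t|z_t|\le R\quad\Longrightarrow\quad\mathbb P(w_\infty\ne0\mid z_t)\ge p(R). \tag{20}$$

Rescale time by $t$ and velocities by $1/t$. The starting time becomes $s=1$, the bounds on the partners' speeds keep their form, and the rotors have spin at least $\rho t$. The total collision rate is at most $\pi|v|+C/s$. A prescribed finite sequence of collisions in a bounded time interval therefore has probability bounded below, provided the speed stays bounded and each prescribed rate is bounded below. We prescribe three stages.

1. By time $s=2$ the speed is at least a small constant $c_1$. If this is not already so, one collision with a moving partner and $u_n\ge|u|/2$ achieves it, since $|v'|\ge\eta|u|/2-|v|$. Call the resulting speed $v_0$.
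2. There are no further collisions until a large time $s_0$.
3. During $[s_0,s_0+1]$ there are exactly $N$ collisions, all with rotors, and with $n$ in a small cap around $u/|u|$.

For $n=u/|u|$ we have $|u-J|^2\le(1-2c_0)|u|^2$, and for every $n$ we have $|u-J|\ge(1-\eta)u_n$. So if the cap is small and $s_0$ is large for the given $N$, each collision of stage 3 multiplies the speed by a factor in a fixed interval $[r_1,r_2]\subset(0,1)$.

We exclude normals close to $\pm w_*$, at the cost of at most half the weight of the cap. As $t\to\infty$ the collisions then slide, and uniformly

$$w'-w=-\frac{\mu\eta u_n}{\sqrt k}\,\frac{w_*-(w_*\cdot n)n}{|n\times w_*|}+o(1).$$

The leading term is odd in $w_*$, and the two signs of $w_*$ are equally likely. For at least one of them, $|w'|^2\ge|w|^2+c|u|^2$. We prescribe that sign.

At the end of stage 3 we have $|w|\ge cv_0$ and $|v|\le r_2^Nv_0$, while $\int_{s_0}^\infty T\le C_*/s_0$. Choosing first $N$ and then $s_0$ large, we meet the criterion (18). This proves (20).

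By Lévy's zero–one law, $\mathbb P(w_\infty\ne0\mid z_t)\to0$ almost surely on the event $Z=\{w_\infty=0\}$. By (20), $t|z_t|\to\infty$ on $Z$. But on $Z$ the spin $|w_t|$ is at most the sum in (17), so $\mathbb E[\,t|z_t|\,1_Z]\le C$. Fatou's lemma gives $\mathbb P(Z)=0$. This proves (19) and the last assertion of (B).

It remains to prove (C). Let $\mu_1\le\mu<\mu_2$, and suppose for a contradiction that $T\le C_*/t^2$ for $t\ge1$. We now multiply all velocities and spins by $t$, keeping the same symbols. Then

$$\langle|v|\rangle\ge c,\qquad\langle|v|^2\rangle\le C_* .$$

By (19) the isotropic law of $w_\infty$ has no atoms. Hence the scaled sum $W=w+w_*$ tends to infinity in probability. For bounded speeds and large $|W|$, the impulse approaches

$$J^\infty=\eta u_n(n+\mu e),\qquad e=-\frac{n\times W}{|n\times W|},$$

in the sense that $\overline{|J-J^\infty|}\to0$ uniformly. For this impulse (9) is an equality, so such collisions do not cool.

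The rare remaining collisions could still remove much energy, because we have no bound on third moments. To control them we use a test function that is concave in the energy, as is done for elastic collisions in Ref. [12]. For $L\ge1$ let

$$\chi(v)=2L^2\Big(\sqrt{1+|v|^2/L^2}-1\Big).$$

This function is convex in $v$, with $|\nabla\chi|\le2L$ and $2L|v|-2L^2\le\chi\le2L|v|$. The remainder $\varrho=|v|^2-\chi$ satisfies $0\le\varrho\le|v|^4/(4L^2)$ and $|\nabla\varrho|\le|v|^3/L^2$. In the scaled variables,

$$t\frac d{dt}\langle\chi\rangle=\langle v\cdot\nabla\chi\rangle+\frac\pi2\iint f f\,|u|\,[\![\Delta\chi]\!]. \tag{21}$$

By convexity, the first term is at least $\chi$ evaluated at the mean speed. It therefore exceeds a constant $y_0>0$ that is independent of $L$. We show that for large $L$ the second term is eventually at least $-y_0/2$.

Convexity and momentum conservation give, for every collision,

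$$\Delta\chi\ge2\chi\big(\tfrac12(v+v_*)\big)-\chi(v)-\chi(v_*)\ge-4L^2-4L\min(|v|,|v_*|).$$

For fixed $L$, the negative part of $|u|\Delta\chi$ is thus bounded in mean square, uniformly in time. With an arbitrarily small error in the lower bound, we may discard pairs with very large speeds, and then pairs for which $|W|$ is not large. On the remaining pairs we may replace $J$ by $J^\infty$. It therefore suffices to bound the integral of the negative part of $|u|D$, where $D=[\![\Delta\chi]\!]$ is computed with $J^\infty$.

Consider first a partner at rest, and call the corresponding value $D_0(u)$. Take $\mu=\mu_1$ and put $\xi=u_n/|u|$. In units of $|u|^2$, the squared outgoing speeds for the two signs of $e$ are

$$x=\eta\xi^2,\qquad y_\pm=1-x\pm d,\qquad d^2\le4\eta(1-\eta)\xi^2(1-\xi^2).$$

Here $x$ belongs to the partner. The numbers $x,\ y_+/2,\ y_-/2$ sum to one. Used as weights for the values $x,y_+,y_-$, they have mean

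$$x^2+(1-x)^2+d^2\le1-2x\big[(2\eta-1)(1-\xi^2)+(1-\eta)\xi^2\big]\le1-2\eta(1-\eta)\xi^4 .$$

Now $\chi(\sqrt y\,u)=|u|^2\,y\,G(y)$, where $G(y)=2/(1+\sqrt{1+y|u|^2/L^2})$ is convex and decreasing. Jensen's inequality, followed by the average over $n$, gives

$$D_0(u)\ge c\,|u|^2|G'(1)|\ge c\min\big(|u|^4/L^2,\;L|u|\big). \tag{22}$$

The same bound holds for $\mu>\mu_1$. Indeed, the average of $\chi(u-J^\infty)+\chi(J^\infty)$ over $\pm e$ is an even convex function of $\mu$, so it is nondecreasing for $\mu\ge0$.

For a moving partner, $D$ is obtained from $D_0(u)$ by shifting all four arguments of $\chi$ by $v_*$. Let $|v_*|\le\delta|v|$, with a new small constant $\delta$. If $|u|>L$, the shift changes the result by at most $8L|v_*|$. If $|u|\le L$, only $\varrho$ contributes, because $\Delta|v|^2$ is invariant under the shift. The change is then at most $C|v_*||u|^3/L^2$. By (22), $D\ge0$ for all these pairs once $\delta$ is small, independently of $L$.

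Among pairs labelled so that $|v_*|\le|v|$, only those with $|v_*|>\delta|v|$ are left. We split them at a large speed $K$.

- If $|v|\le K$, the quadratic part of $\chi$ contributes $\eta^2(\mu^2-\mu_1^2)|u|^2\ge0$. Hence $|u|D\ge-CK^5/L^2$.
- If $|v|>K$, we use $D\ge-2|v|^2$. This gives $|u|D\ge-(4/\delta)|v|^2|v_*|\,1_{|v_*|>\delta K}$, whose integral is at least $-4C_*^2/(\delta^2K)$.

Choose $K$ large and then $L$ large. For all late times, Eq. (21) now gives $t\,d\langle\chi\rangle/dt\ge y_0/2$. This contradicts $\langle\chi\rangle\le C_*$ and proves (C).

The comparison with the Gaussian theory [10] is now simple. If a single Gaussian has $T_{\rm rot}\gg T_{\rm tr}$, almost all collisions slide, and (9) becomes an equality. That approximation therefore cannot produce residual rotation above $\mu_1$. In the Boltzmann equation rotation survives at least up to $\mu_2$, and $\mu_1$ marks the end of Haff's law instead. For $\epsilon=0.9$ the two values are $\mu_1\approx0.23$ and $\mu_2\approx1.05$. Neither depends on $\beta$ or on the moment of inertia.

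Several questions remain open. Between $\mu_1$ and $\mu_2$ we know that $T_{\rm tr}$ is integrable and not $O(t^{-2})$, but we do not have its exact decay law. We have no useful lower bound on the residual rotational temperature, so a nearly constant ratio may well appear as a long transient. We do not claim that $\mu_2$ is sharp, and the case $\mu=\infty$ of Ref. [3] lies outside our range. Finally, spatial homogeneity and molecular chaos are built into Eq. (3), so clustering is not addressed.

**References**

[1] P. K. Haff, J. Fluid Mech. **134**, 401 (1983).

[2] S. Mischler and C. Mouhot, J. Stat. Phys. **124**, 703 (2006).

[3] M. Huthmann and A. Zippelius, Phys. Rev. E **56**, R6275 (1997).

[4] A. Goldshtein and M. Shapiro, J. Fluid Mech. **282**, 75 (1995).

[5] S. Luding, M. Huthmann, S. McNamara and A. Zippelius, Phys. Rev. E **58**, 3416 (1998).

[6] N. V. Brilliantov, T. Pöschel, W. T. Kranz and A. Zippelius, Phys. Rev. Lett. **98**, 128001 (2007).

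[7] A. Megías and A. Santos, Phys. Rev. E **108**, 014902 (2023).

[8] O. R. Walton, in *Particulate Two-Phase Flow*, edited by M. C. Roco (Butterworth-Heinemann, Boston, 1993).

[9] S. F. Foerster, M. Y. Louge, H. Chang and K. Allia, Phys. Fluids **6**, 1108 (1994).

[10] O. Herbst, M. Huthmann and A. Zippelius, Granular Matter **2**, 211 (2000).

[11] L. Arkeryd, Arch. Rational Mech. Anal. **45**, 1 and 17 (1972). Separating fast particles from typical partners, as in cases (a) and (c), is the idea behind the Povzner inequalities used there. For inelastic spheres see A. V. Bobylev, I. M. Gamba and V. A. Panferov, J. Stat. Phys. **116**, 1651 (2004). Collisions of energetic rough particles with resting ones were studied by E. Ben-Naim and A. Zippelius, J. Stat. Phys. **129**, 677 (2007).

[12] X. Lu, J. Stat. Phys. **96**, 765 (1999); S. Mischler and B. Wennberg, Ann. Inst. H. Poincaré C **16**, 467 (1999).
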